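\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cB}{\mathcal B}
\newcommand{\f}{\phi}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diam}{diam}

\title[Periodic points over curves in $\M_d$]{Asymptotic irreducibility of periodic points over curves in the space of rational maps}
\author{Claude}
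\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The points of period $n$ of a one-parameter family of rational maps of degree $d$ form a curve $\Per_n$ of degree $d^n+1$ over the base. We prove that a single irreducible component has degree $d^n(1-O(n^{-\eta}))$ for every non-isotrivial family over $\Qbar$ whose critical orbits avoid the holes of its degenerate fibers. This is a condition only at the boundary of moduli space. In degree two it holds for every curve in $\M_2\cong\mathbb A^2$ that misses the cyclotomic points of the line at infinity. The proof shows that the two parts of any decomposition of $\Per_n$ must meet many times, and that $\Per_n$ has too few singularities for both parts to be large.
\end{abstract}

\maketitle
\tableofcontents

\section{Notation and summary of results}

Let $\Rat_d\subset\PP^{2d+1}$ be the space of rational maps of degree $d\ge2$, and let $\M_d=\Rat_d/\mathrm{SL}_2$ be the affine moduli space constructed by Silverman \cite{Si}. Fix a smooth projective curve $B$ over $\Qbar\subset\CC$ and a map $\f\in\Rat_d(\Qbar(B))$, which we also view as a family $\f_t$. Put $K=\CC(B)$. We write $\Fix_n$ for the $d^n+1$ fixed points of $\f^n$ in $\PP^1(\overline K)$, listed with multiplicity, and $\lambda_x=(\f^n)'(x)$ for their multipliers. The equation $\f_t^n(z)=z$ defines a curve $\Per_n$ over $B$, whose irreducible components correspond to the Galois orbits in $\Fix_n$.

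Silverman \cite[\S4]{Si} expected the points of formal period $n$ to form an irreducible cover of $\Rat_d$. We ask what happens when that cover is restricted to a curve. The model is Igusa's theorem, which gives large monodromy on torsion points for \emph{every} non-isotrivial family of elliptic curves.

\begin{remark}
Irreducibility is known for $z^d+t$ by the work of Bousch, Lau--Schleicher and Morton \cite{Bo,LS,Mo}; see also \cite{BT}. Morton's method applies to certain other weighted homogeneous polynomial families, provided that their parabolic parameters are simple. Manes \cite{Ma} proved irreducibility over $\M_2$ and found reducibility for maps with automorphisms. For arbitrary non-isotrivial families, Ji and Xie \cite{JX} proved that the gonality of the components tends to infinity. Their theorem does not determine the degrees of the components. Bertini's theorem handles very general curves, but it imposes a new condition for each $n$, and so says nothing about a given curve over $\Qbar$.
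\end{remark}

Our hypothesis concerns only the degenerate fibers. At a point of $B$, write $\f=[F_a,F_b]$ with integral coefficients, at least one of them a unit. The reduction of $F=(F_a,F_b)$ factors as $\mathfrak h\cdot\Psi$, where $\mathfrak h$ is the common factor and $\Psi$ defines a possibly constant map $\psi$. The zeros of $\mathfrak h$ are the \emph{holes}. Put
\[
 \cB=\{b\in\PP^1(\CC):\psi^j(b)\text{ is a hole for some }j\ge0\}.
\]

\begin{definition}
The map $\f$ is \emph{hole-avoiding} at the given point if, after a finite extension of $\Qbar(B)$ and a conjugation, no critical value of $\f$ reduces into $\cB$, and $\psi$ is not an automorphism of finite order.
\end{definition}

The name is adapted from DeMarco and Mavraki \cite{DM}. The condition is automatic at points of potentially good reduction, so it has to be checked at only finitely many points. Fix a number $\eta$ with
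\[
 0<\eta<\frac{\log d}{\log(d-1)}-1 .
\]
If $d=2$, then any $\eta>0$ is allowed. Implied constants may depend on $\f$ and $\eta$.

\begin{theorem}\label{main}
Suppose that $\f$ is non-isotrivial and everywhere hole-avoiding. Then $\Per_n$ has an irreducible component over $\CC$ whose degree over $B$ is
\[
 d^n\bigl(1-O(n^{-\eta})\bigr).
\]
\end{theorem}

In degree two the hypothesis can be read off from the isomorphism $[1,\sigma_1,\sigma_2]:\M_2^s\to\PP^2$ of \cite[Theorem 6.1]{Si}.

\begin{corollary}\label{quad}
Let $X\subset\M_2$ be an irreducible curve over $\Qbar$ whose closure in $\PP^2$ contains no point $[0,1,\zeta+\zeta^{-1}]$ with $\zeta\ne1$ a root of unity. Then the conclusion of Theorem~\ref{main} holds for every family whose image in $\M_2$ is dense in $X$.
\end{corollary}

There is no restriction on the degree or the singularities of $X$. Here are two criteria that work in every degree.

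\begin{corollary}\label{alld}
The conclusion of Theorem~\ref{main} holds for the following families over $\Qbar$.
\begin{enumerate}
\item[(a)] A curve in $\Rat_d$ whose closure meets $\{\Res=0\}$ only at points $\mathfrak h\cdot\Psi$ of the following kind: $\mathfrak h$ is squarefree, and the forward $\psi$-orbits of the critical values of $\psi$ and of the images of the holes contain no hole.
\item[(b)] A non-constant family $z^d+a_2z^{d-2}+\dots+a_d$ such that, at each pole of the coefficients, the roots can be rescaled by a common factor so that they tend to $d$ distinct complex numbers.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not prove exact irreducibility, and we do not treat all curves. Neither improvement is possible without exceptions. The family $z^3+tz$ satisfies (b), but for even $n$ the equation $\f^{n/2}(z)=-z$ cuts out a part of $\Per_n$ of degree about $3^{n/2}$. The family $t^2(z+1)^2/z$ is the quotient of $f(w)=t(w+1/w)$ by $z=w^2$, and the equations $f^n(w)=\pm w$ split its curve $\Per_n$ into two nearly equal parts. We leave the classification of the exceptions open.
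\end{remark}

Theorem~\ref{main} is the result of comparing two estimates. A Galois orbit can only shrink under base extension, so we may replace $B$ by a finite cover. From now on we assume that the critical points, an invariant set of at least three periodic points, and the conjugations in the definition are all defined over $\Qbar(B)$. Near each point of $B$ we use the coordinate on $\PP^1$ supplied by the definition. The points at which there are holes are called \emph{cusps}, and their complement is denoted by $\Lambda$. There is at least one cusp, because $\M_d$ is affine and $\f$ is not isotrivial. We regard $\Per_n$ as a scheme over $\Lambda$.

\begin{theorem}\label{conn}
There is a constant $\kappa_0>0$ with the following property. If the components of $\Per_n$, with their multiplicities, are divided into two sets $Y$ and $Y'$, then their intersection number over $\Lambda$ satisfies
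\[
 Y\cdot Y'\ge\kappa_0\,d^{-n}\deg Y\deg Y'-O(1).
\]
\end{theorem}

\begin{theorem}\label{sing}
Let $S_n$ be the number of zeros of $\lambda-1$, counted with multiplicity on the normalizations of the components on which $\lambda\not\equiv1$, that lie over singular points of $\Per_n$. Then $S_n=O(d^nn^{-\eta})$.
\end{theorem}

The total number of zeros of $\lambda-1$ has order $nd^n$. Thus it would not be enough to know that most of them are smooth points. The exceptional proportion must be $o(1/n)$, and this forces us to work at parameters almost exponentially close to the cusps.

Theorem~\ref{conn} is proved in Section~2 by an exact computation at each cusp. Its closest precursor is Morton's use of expansions at infinity \cite{Mo}. Sections~3 and~4 contain the complex estimates for Theorem~\ref{sing}, and Section~5 completes the proofs.

\section{Periodic points at a cusp}

For $t\in B(\CC)$, extend $\ord_t$ to $\overline K$ and put $|\cdot|=e^{-\ord_t}$. Let $(x|y)=(x|y)_t\ge0$ be minus the logarithm of the chordal distance. Derivatives are measured in the chordal metric. For a normalized lift $F$ as above and a lift $Z$ of $z$ with $\|Z\|=1$, put
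\[
 \varepsilon(z)=-\log\|F(Z)\|,\qquad
 u(z)=\sum_{j\ge0}\frac{\varepsilon(\f^jz)}{d^{j+1}},\qquad
 \kappa=\frac{-\log|\Res F|}{d(d-1)} .
\]
These vanish for $t\in\Lambda$. At a cusp $\kappa>0$, and $\varepsilon(z)>0$ exactly when $z$ reduces to a hole. The Arakelov--Green function $(x|y)-u(x)-u(y)+\kappa$ is independent of the coordinate. By the product formula, its sum over all places and over a Galois-stable set of pairs of distinct periodic points is zero \cite[Chapter 10]{BR}. Identifying $Y$ and $Y'$ with parts of $\Fix_n$, we get
\begin{equation}\label{prod}
 Y\cdot Y'=\sum_{\text{cusps}}I,\qquad\text{where}\quad
 I=\sum_{x\in Y,\,y\in Y'}\bigl(u(x)+u(y)-\kappa-(x|y)\bigr).
\end{equation}

Now fix a cusp. Call $x\in\Fix_n$ \emph{regular} if it reduces into $\cB$, and \emph{exceptional} otherwise. Put $s_x=\log^+|\lambda_x|$.

\begin{lemma}\label{structure}
\begin{enumerate}
\item[(a)] If $x$ is regular, then $s_x\ge\frac1d\sum_{j<n}\varepsilon(\f^jx)>0$, and $(x|y)\le s_x$ for every other $y\in\Fix_n$.
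\item[(b)] If $x$ is exceptional, then $s_x=u(x)=0$. The sum of $(x|y)$ over pairs of distinct exceptional points is $O(1)$, and $\sum_{\lambda_x\ne0}\log^+|1/\lambda_x|=O(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complement of $\cB$ is infinite, contains no hole, and is mapped into itself by $\psi$. So no critical value of an iterate $\f^j$ reduces into $\cB$. The residue characteristic is zero, so a finite unramified cover of an open disc is trivial. Hence the preimage under $\f^j$ of a residue class $b\in\cB$ consists of $d^j$ open discs, each mapped bijectively. These discs miss every class outside $\cB$, so each lies in one residue class. On each of them, $\f^j$ multiplies distances by a constant.

(a) Let $z$ be a point of the orbit of $x$. Then $\f(z)$ reduces into $\cB$. Choose $w$ whose reduction is outside $\cB$, and is not the value of $\psi$ if $\psi$ is constant. If $W$ is a unit lift of $w$, then the form $F\wedge W$ has non-zero reduction. Factoring it gives
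\[
 \varepsilon(z)=\varepsilon(z)+(\f z|w)=\sum_{\f(z')=w}(z|z').
\]
No $z'$ lies in the open disc of radius $1/|\f'(z)|$ about $z$, since that disc maps to the class of $\f(z)$. Thus $\varepsilon(z)\le d\log|\f'(z)|$. Some point of the orbit reduces to a hole, so the first assertion follows. On the open disc of radius $e^{-s_x}$ about $x$, the map $\f^n$ multiplies distances by $e^{s_x}>1$, so it has no other fixed point there.

(b) The number of points of $\Fix_n$ reducing to $b\notin\cB$ is the multiplicity of $b$ as a fixed point of $\psi^n$, and their multipliers reduce to that of $b$. This gives $s_x=0$, and $u(x)=0$ is clear. The map $\psi$ has only finitely many parabolic or superattracting cycles, and the multiplicity of a given $b$ is bounded independently of $n$. Since $\Fix_n\subset\Fix_{nn'}$, only finitely many periodic points of $\f$ reduce to these cycles. No other points contribute to the two sums.
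\end{proof}

Define a matrix indexed by $\Fix_n$ by $k(x,y)=\min\{(x|y),s_x,s_y\}$. By Lemma~\ref{structure} its diagonal entries are the $s_x$, and its other entries equal $(x|y)$ unless both points are exceptional.

\begin{lemma}\label{matrix}
The matrix $k$ is positive semi-definite, and
\[
 \sum_{y}k(x,y)=(d^n-1)u(x),\qquad \sum_xu(x)=d^n\kappa .
\]
\end{lemma}

\begin{proof}
For each $s\ge0$, the condition $(x|y)>s$ is an equivalence relation on $\{x:s_x>s\}$. Its indicator matrix is positive semi-definite, and $k$ is the integral of these matrices over $s$.

Since $\psi^n$ is not the identity, the form $F^n(Z)\wedge Z$ has non-zero reduction. Factoring it gives
\[
 \sum_{y\in\Fix_n}(z|y)=(\f^nz|z)-\log\|F^n(Z)\| .
\]
At a point $x\in\Fix_n$ the last term, with its sign, equals $(d^n-1)u(x)$. If $z$ tends to a regular point $x$, then $(z|x)-(\f^nz|z)$ tends to $\log|\lambda_x-1|=s_x$. This proves the first formula for regular $x$. For exceptional $x$ both sides vanish.

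For the second formula, let $X$ be a unit lift of $x$ and write $F^n(X)=\alpha_xX$. For binary forms $P,Q$ in $Z_0,Z_1$ we have
\[
 \Res(P,Z_1P-Z_0Q)=\pm\Res(P,Z_0)\Res(P,Q).
\]
Applied to $F^n=(P,Q)$, in coordinates in which no fixed point has $Z_0=0$, this gives $\prod|\alpha_x|=|\Res F^n|$. Finally, $-\log|\Res F^n|=d^n(d^n-1)\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
Put $D=d^n+1$ and $\theta=\deg Y/D$. Let $f=\mathbf 1_Y-\theta$ and $U=\sum f(x)u(x)$, and write $\langle\,,\rangle$ for the bilinear form defined by $k$. Lemma~\ref{matrix} gives
\[
 \langle1,1\rangle=(D-1)(D-2)\kappa,\qquad \langle f,1\rangle=(D-2)U .
\]
Substituting $\mathbf 1_Y=\theta+f$ and $\mathbf 1_{Y'}=1-\theta-f$, we find
\begin{align*}
 \sum_{Y\times Y'}k(x,y)&=\theta(1-\theta)(D-1)(D-2)\kappa+(1-2\theta)(D-2)U-\langle f,f\rangle,\\
 \sum_{Y\times Y'}\bigl(u(x)+u(y)\bigr)&=2\theta(1-\theta)D(D-1)\kappa+(1-2\theta)DU .
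\end{align*}
Together with Lemma~\ref{structure}(b), this yields
\[
 I=\theta(1-\theta)(D-2)\kappa+\langle f,f\rangle+2(1-2\theta)U-O(1).
\]
By the Cauchy--Schwarz inequality $U^2\le2\kappa\langle f,f\rangle$, so $\langle f,f\rangle-2|U|\ge-2\kappa$. Hence $I\ge\theta(1-\theta)(D-2)\kappa-O(1)$ at every cusp. Now apply \eqref{prod}.
\end{proof}

We also need two facts about the complex maps $\f_t$ near a cusp. Let $G_t=\lim d^{-j}\log\|F_t^j\|$ be the escape rate, $\mu_t$ the equilibrium measure, and $L(t)\ge\frac12\log d$ its Lyapunov exponent. A holomorphically varying point $a(t)$ with a local lift $A(t)$ has an \emph{activity measure} $\mu_a=dd^cG_t(A(t))$, and $\mu_{\f(a)}=d\mu_a$. This measure vanishes near any parameter at which $a$ is attracted to an attracting cycle. For a critical point $c$, the mass $\mu_c(\Lambda)$ is the canonical height $\hat h(c)$ over $K$; see \cite{De}.

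\begin{lemma}\label{tail}
Let $t\in\Qbar(B)$ be a local coordinate at a cusp.
\begin{enumerate}
\item[(a)] There is a $\beta>0$ such that $L(t)\ge\beta\log|1/t|$ for small $t$.
\item[(b)] If $d-1<d_0<d$ and $\gamma=\log d/\log d_0$, then $\mu_c(0<|t|<e^{-H})=O(H^{-\gamma})$ as $H\to\infty$, for each critical point $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \cite{Fa}, the ratio $L(t)/\log|1/t|$ tends to the non-archimedean Lyapunov exponent. By \cite[Theorem A]{GOV}, that exponent is $\lim(nd^n)^{-1}\sum_xs_x$. We have $\varepsilon=du-u\circ\f$, so Lemmas~\ref{structure} and~\ref{matrix} give $\sum s_x\ge nd^n\kappa(d-1)/d$.

(b) Let $b_j$ be the reduction of $\f^{j+1}(c)$. These points form a $\psi$-orbit in a fixed number field, and $\deg\psi\le d-1$, so their heights are $O(d_0^j)$. None of them is a hole. By Liouville's inequality, $F_0$ has norm at least $\exp(-Cd_0^j)$ on a unit lift of $b_j$. So, in the complex chordal metric,
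\[
 [\f_t(z),b_{j+1}]\le\exp(Cd_0^j)\bigl([z,b_j]+|t|\bigr).
\]
By induction there is a radius $\delta_j=\exp(-C'd_0^j)$ such that $\f_t^{j+1}(c(t))$ stays within $1/10$ of $b_j$ for $0<|t|\le\delta_j$. On that punctured disc it has a lift $A(t)$ with $1\le\|A\|\le2$.

The function $G_t(A(t))$ lies between $C\log|t|$ and $C$, and its Laplacian is $d^{j+1}\mu_c$. Its mean over circles is therefore a non-decreasing convex function of $\log|t|$. Comparing the radii $\delta_j^2$ and $\delta_j$ shows that its slope at radius $\delta_j^2$ is bounded independently of $j$. Thus $\mu_c(0<|t|<\delta_j^2)=O(d^{-j})$, which proves (b).
\end{proof}

Part (b) is the only place where we use that the family is defined over $\Qbar$. The point is that $\gamma>1$.

\section{Inverse branches in a degenerating family}

This section constructs many contracting inverse branches, with estimates that remain valid close to a cusp. We write $\omega$ for the Fubini--Study form of mass one, $\|\cdot\|$ for spherical derivatives, and $\|dd^c\chi\|$ for the total mass of $dd^c\chi$. Sums over critical points and over preimages count multiplicities.

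\begin{definition}
A \emph{family of depth} $H\ge1$ is a holomorphic family $\f_t$, for $|t|<4$, with these properties.
\begin{enumerate}
\item[(i)] It has a holomorphic lift $F_t$ with coefficients bounded by $C$ and with $|\Res F_t|\ge e^{-CH}$.
\item[(ii)] There is an invariant set $P(t)$ of between $3$ and $C$ periodic points, pairwise at least $e^{-CH}$ apart. These points and the critical points have holomorphic lifts with norms between $1/C$ and $C$.
\item[(iii)] $L(t)\ge\beta H$.
\end{enumerate}
\end{definition}

Here $C$ and $\beta>0$ are fixed. Later constants, also called $C$, depend only on these and on $d$. We work over $|t|<3$, where $(t,z)\mapsto\f_t(z)$ is $e^{CH}$-Lipschitz and $g_t(z)=G_t(Z)-\log\|Z\|$ is $O(H)$.

Let $n$ be large, put $\ell=\log n$, and assume that $H\le n/\ell^8$. We use the scales
\begin{gather*}
 r_1=e^{-H\ell^2},\qquad r_2=e^{-H\ell^4},\qquad r_3=e^{-H\ell^5},\qquad\delta=e^{-\beta Hn/3},\\
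 m=\lceil\ell^3\rceil,\qquad k=\lceil H\ell^6\rceil,\qquad N=n-m-k .
\end{gather*}
Note that $k\ell=o(n)$. A quantity is \emph{negligible} if it is $O(n^{-p})$ for every $p$, uniformly in the family. We write $\epsilon_n$ for any such quantity.

Let $\Gamma(z,w)=\log[z,w]+O(H)$ be the negative of the Arakelov--Green function of $\f=\f_t$. We use two standard identities \cite{BR,Ok}:
\begin{align}
 \Gamma(\f z,w)&=\sum_{\f(y)=w}\Gamma(z,y),\label{pull}\\
 \log\|\f'(z)\|&=L+\sum_c\Gamma(z,c)+2g(\f z)-2g(z).\label{deriv}
\end{align}
Let $\nu$ be normalized area on a disc of radius $r$, or let $\nu=\omega$ and $r=1$. Then $\nu-\omega$ has a potential of size $O(1+\log(1/r))$, and $\mu_t=\omega+dd^cg_t$. It follows that
\begin{equation}\label{count}
 a^*\nu=\mu_a+dd^cu_1,\qquad(\f_t^j)^*\nu=d^j\mu_t+dd^cu_2,
\end{equation}
with continuous functions $u_i=O(H+\log(1/r))$. This bound is $O(n)$ when $r\ge r_3$.

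\begin{lemma}\label{small}
A disc of radius at most $10r_1$ in $\PP^1$ has negligible $\mu_t$-measure. A disc of that size in $|t|<2$ has negligible $\mu_c$-measure for each critical point $c$.
\end{lemma}

\begin{proof}
Take $j=\lceil\ell^{3/2}\rceil$, and apply \eqref{count} with $\nu=\omega$ and $a=\f^j(c)$. Test it against a cut-off $\chi$ supported on the doubled disc, with $\|dd^c\chi\|\le C$. Both measures are at most $d^{-j}(r_1^2e^{CjH}+CH)$, which is negligible.
\end{proof}

The next lemma is a weak but uniform version of an estimate of Denker, Przytycki and Urba\'nski \cite{DPU}.

\begin{lemma}\label{dpu}
Fix $t$ and $q\ge2$. Let $E$ be a connected set containing a point $x$ that is not attracted to an attracting cycle of period at most $q$. Then
\[
 \diam\f^q(E)\ge e^{-CHq\log q}(\diam E)^C .
\]
\end{lemma}

\begin{proof}
Put $x_j=\f^j(x)$ and $\rho_j=\diam\f^j(E)$. The distance to $x_j$ takes every value in $[0,\rho_j/2)$ on $\f^j(E)$. So there is a point $z\in\f^j(E)$ with $[z,y]\ge C^{-1}\max\{\rho_j,[x_j,y]\}$ for all $d$ preimages $y$ of $x_{j+1}$. By \eqref{pull} and its limit as $z\to x_j$,
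\begin{equation}\label{onestep}
 \rho_{j+1}\ge e^{-CH}\max\{\rho_j^d,\ \rho_j\|\f'(x_j)\|\}.
\end{equation}

Suppose that $x_i$ and $x_j$, with $i<j<q$, both lie within $e^{-s}$ of a critical point $c$. On $\DD(c,3e^{-s})$ the derivative of $\f^{j-i}$ is at most $e^{C(j-i)H-s}$. If this were less than $1/10$, then $\f^{j-i}$ would contract the disc into itself, contrary to the hypothesis. Hence $s\le C(j-i)H$.

It follows that for $p\ge2$, the $p$-th largest of the numbers $-\log[x_j,c]$, $j<q$, is at most $CqH/(p-1)$. Omit the closest visit to each critical point. By \eqref{deriv}, the product of $\min\{1,\|\f'(x_j)\|\}$ over the remaining times is at least $e^{-CHq\log q}$. Use the first bound in \eqref{onestep} at the omitted times, of which there are at most $2d-2$, and the second bound at all other times.
\end{proof}

Let $E_t$ consist of $P(t)$ and the points $\f_t^i(c)$ with $c$ critical and $1\le i\le m$. It has $O(m)$ elements.

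\begin{lemma}\label{expand}
Fix $t$ and a point $y$ at distance at least $2r_1$ from $E_t$. Let $\nu$ be normalized area on $\DD(y,r_2^3)$. Then $\log\|(\f^N)'\|\ge\beta HN/2$ outside a set of negligible measure for $d^{-N}(\f^N)^*\nu$.
\end{lemma}

\begin{proof}
Choose $z_0$ with law $\nu$, and choose $z_{j+1}$ uniformly among the preimages of $z_j$. Call a point \emph{clear} if it is at distance at least $r_1$ from $E_t$. The point $z_0$ is clear. By \eqref{count} and Lemma~\ref{small}, the probability that some $z_j$ with $m\le j\le N$ fails to be clear is negligible.

Divide the time into blocks of length $m$, with one shorter block at the end. Let $X$ be the sum of $\log\|\f'(z_{j+i})\|$ over the block that follows time $j$. If $z_j$ is clear, then each $z_{j+i}$ in the block is at distance at least $r_1e^{-CmH}$ from the critical points. So $|X|\le Cm^2H$. For a full block, \eqref{pull} and \eqref{deriv} show that the conditional expectation of $X$ is
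\[
 mL+\sum_{i=1}^m\sum_cd^{-i}\,\Gamma(\f^ic,z_j)+O(H)
 \ \ge\ m\beta H-CH\ell^2\ \ge\ \tfrac34m\beta H .
\]
Replace $X$ by $m\beta H$ whenever $z_j$ is not clear. Azuma's inequality shows that the modified sum is less than $\beta HN/2$ with probability at most $\exp(-N/(Cm^3))$, which is negligible.
\end{proof}

We now count inverse branches by the area method of Lyubich and Briend--Duval \cite{Ly,BD}, letting the parameter vary.

\begin{lemma}\label{branches}
Let $|t_0|<3/2$, and let $y$ be at distance at least $2r_1$ from $E_{t_0}$. On the bidisc $\DD(t_0,r_2^3)\times\DD(y,r_2^3)$ there are $(1-\epsilon_n)d^N$ distinct holomorphic maps $h$ to $\PP^1$ such that
\[
 \f_t^N(h(t,w))=w,\qquad\|\partial_th\|\le r_2^{-2},\qquad\|\partial_wh\|\le\delta .
\]
No two of them agree at any point.
\end{lemma}

\begin{proof}
An iterate is locally injective along any of its inverse branches. So two branches that agree at one point are equal.

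For $0\le j\le N$, let $\Pi_j$ be the bidisc about $(t_0,y)$ of radius $r_2(1-j/2N)$. A branch $h$ of $\f^{-(j-1)}$ on $\Pi_{j-1}$ lifts to $d$ branches of $\f^{-j}$ on $\Pi_j$, unless one of the curves $\{h(t,w)=\f_t(c)\}$ meets $\Pi_j$. In that case Lelong's inequality shows that the curve has area at least $C^{-1}(r_2/n)^2$ in $\Pi_{j-1}$. For a fixed $c$ and distinct $h$, these curves are disjoint subsets of the graph of $\f^j(c)$.

If $j\le m$, then that graph misses $\Pi_0$, because $e^{CmH}r_2<r_1/2$. If $j>m$, then \eqref{count} and Lemma~\ref{small} bound its area in $\Pi_0$ by $Cr_2^2(d^j\epsilon_n+n)$. So the proportion of branches lost in all $N$ steps is at most
\[
 \sum_{m<j\le N}Cn^2(\epsilon_n+nd^{-j}),
\]
which is negligible.

The surviving branches omit $P(t)$, because $P(t)$ is invariant and its graphs miss $\Pi_0$. Move three points of $P(t)$ to $0,1,\infty$ and apply Montel's theorem. This gives $\|dh\|\le e^{CH}/r_2\le r_2^{-2}$ on the bidisc of radius $r_2/4$. On the bidisc of radius $r_2^2/10$ the map $h$ therefore takes values in one chart, and there $\partial_wh$ is a non-vanishing holomorphic function bounded by $Cr_2^{-2}$.

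By Lemma~\ref{expand}, all but a negligible proportion of the branches satisfy $\|\partial_wh(t_0,w)\|\le e^{-\beta HN/2}$ at some $w\in\DD(y,r_2^3)$. Apply Harnack's inequality to $\log(Cr_2^{-2}/|\partial_wh|)$. Since $\log(1/r_2)=o(Hn)$, we get $\|\partial_wh\|\le\delta$ on the whole bidisc of radius $r_2^3$.
\end{proof}

\section{The curve $\Per_n$ near a superattracting cycle}

We keep the notation of Section~3. Fix a critical point $c$, and suppose that the coordinate has been chosen so that $c\equiv0$. Put $a_j(t)=\f_t^j(0)$.

\begin{definition}
A zero $t_0$ of $a_n$ is \emph{good} if the connected component of $\{|\lambda|<2\}\subset\Per_n$ through $(t_0,0)$ is relatively compact and consists of smooth points of $\Per_n$.
\end{definition}

\begin{proposition}\label{good}
Let $0\le\chi\le1$ be a smooth function supported in $|t|<1$, with $C^2$ norm at most $C$. Then, counting multiplicities,
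\[
 \sum_{t_0\text{ good}}\chi(t_0)\ge d^n\Bigl(\int\chi\,d\mu_c-\epsilon_n\Bigr).
\]
\end{proposition}

The proof has three steps. We produce many parameters at which $a_k$ meets an inverse branch, we show that most of these intersections are transverse, and we deduce smoothness from transversality. The idea of intersecting critical orbits with inverse branches goes back to the geometric intersection theory of bifurcation currents, as in \cite{Du}.

Let $\Delta=\DD(0,r_3)$, let $\nu$ be normalized area on $\Delta$, and put $\sigma=a_n^*\nu$. Write $\chi=\sum\chi_Q$ as a sum of $O(r_3^{-2})$ smooth non-negative functions, each supported in a disc $Q$ of radius $r_3$ and satisfying $\|dd^c\chi_Q\|\le C$. Discard those with $\int\chi_Q\,d\mu_c=0$. In each remaining $Q$ choose a point $t_Q$ of the support of $\mu_c$. Then $0$ is not attracted to an attracting cycle of $\f_{t_Q}$.

Let $W$ run over the components of $\f_{t_Q}^{-m}(\DD(0,\sqrt{r_3}))$, and let $e_W$ be the degree of $\f_{t_Q}^m$ on $W$. Lemma~\ref{dpu} gives $\diam W<r_2^3/2$. If $|t-t_Q|\le3r_3$, then $\f_t^m(\partial W)$ misses $\overline\Delta$. For such $t$, every $s\in\Delta$ has exactly $e_W$ preimages in $W$ under $\f_t^m$.

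Discard each $W$ that comes within $2r_1$ of $E_{t_Q}$. By \eqref{count} and Lemma~\ref{small}, the discarded components have total degree $\epsilon_nd^m$. For each remaining $W$, choose $y\in W$ and take the branches $h$ given by Lemma~\ref{branches} at $(t_Q,y)$. Let $\mathcal G$ be the set of parameters $t$ such that, for one of these triples $(Q,W,h)$,
\[
 t\in Q,\qquad a_n(t)\in\Delta,\qquad a_{n-m}(t)\in W,\qquad a_k(t)=h(t,a_{n-m}(t)).
\]

\begin{lemma}\label{many}
$\int_{\mathcal G}\chi\,d\sigma\ge d^n(\int\chi\,d\mu_c-\epsilon_n)$.
\end{lemma}

\begin{proof}
Fix $Q$ and a general $s\in\Delta$. For $t\in Q$, consider the points $h(t,w)$, where $(W,h)$ is as above and $w\in W$ satisfies $\f_t^m(w)=s$. They form a holomorphically varying subdivisor $D_t$ of $(\f_t^{n-k})^*[s]$, of degree $e=(1-\epsilon_n)d^{n-k}$. Put
\[
 u_s(t)=\sum_{z\in D_t}\log[a_k(t),z].
\]
Every term is non-positive, so iterating \eqref{pull} gives
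\[
 0\ge u_s\ge\log[a_n,s]-CHd^{n-k}.
\]

Let $Z_s$ be the divisor of parameters $t\in Q$ with $a_k(t)\in D_t$. It is supported in $\mathcal G$ and satisfies $Z_s\le a_n^*[s]$. The Poincar\'e--Lelong formula gives $Z_s\ge dd^cu_s+e\,a_k^*\omega$. Test this against $\chi_Q$, average over $s$, and use \eqref{count} for $a_k^*\omega$. The result is
\[
 \int_{\mathcal G}\chi_Q\,d\sigma\ge(1-\epsilon_n)d^n\int\chi_Q\,d\mu_c-CHd^{n-k}.
\]
Now sum over $Q$. The quantity $Hr_3^{-2}d^{-k}$ is negligible, and $\int\chi\,d\mu_c=O(H)$.
\end{proof}

\begin{lemma}\label{trans}
The integral of $\chi\,d\sigma$ over $\{\|a_k'\|\le1/r_3\}$ is at most $\epsilon_nd^n$.
\end{lemma}

\begin{proof}
Put $v=\log(r_3\|a_k'\|)$. The functions $\max(v,0)$ and $\max(v,1)$ lie between $0$ and $CkH$, and their Laplacians are bounded below by $-2a_k^*\omega$. By \eqref{count}, these Laplacians have mass $O(Hd^k)$ on $|t|<2$. Define
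\[
 \chi_1=\min\{\chi,\ \max(v,1)-\max(v,0)\}.
\]
This is a continuous non-negative function with compact support. It equals $\chi$ where $v\le0$, it vanishes where $v\ge1$, and $\|dd^c\chi_1\|\le CHd^k$.

On the support of $\chi_1$ we have $\|a_{k+m}'\|\le e^{CmH}/r_3$. So \eqref{count}, applied to $a_{k+m}$ and $\omega$, gives
\[
 \int\chi_1\,d\mu_c\le d^{-k-m}\bigl(e^{CmH}r_3^{-2}+CH^2d^k\bigr)=\epsilon_n .
\]
Applied to $a_n$ and $\nu$, it gives $\int\chi_1\,d\sigma\le d^n\epsilon_n+CnHd^k$.
\end{proof}

\begin{lemma}\label{local}
Suppose that $t_1\in\mathcal G$ and $\|a_k'(t_1)\|>1/r_3$. Let $U$ be the component of $a_n^{-1}(\Delta)$ containing $t_1$. Then $\diam U\le2\delta$, and every zero of $a_n$ in $U$ is good.
\end{lemma}

\begin{proof}
Let $(Q,W,h)$ be a triple attached to $t_1$, and put $\Phi(t,w)=\f_t^{m+k}(w)$. We compute in affine charts obtained by rotating the sphere. Choose $R=e^{-C_1kH}$ with $C_1$ large. By the Lipschitz bound and Cauchy's estimates, $a_k'$ and the first derivatives of $\Phi$ vary by at most $1$ over distances $2R$. Since $k=o(n)$, the number $\delta$ is eventually smaller than any fixed power of $R$.

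For $w$ near $\overline W$, consider the function $t\mapsto a_k(t)-h(t,w)$ on $|t-t_1|\le R$. Its value at $t_1$ is $O(\delta)$. Its derivative is $(1+o(1))a_k'(t_1)$, because $r_2^{-2}=o(1/r_3)$. So it has a unique zero $\tau_0(w)$, which is holomorphic in $w$ and satisfies $|\tau_0(w)-t_1|\le\delta$. We have $a_{n-m}(\tau_0(w))=w$, so $\tau_0$ is injective and $a_n\notin\overline\Delta$ on $\tau_0(\partial W)$. Hence $U\subset\tau_0(W)$, which proves the first assertion.

Let $t_0=\tau_0(w_0)$ be a zero of $a_n$ in $U$. The orbit of $0$ under $\f_{t_0}$ contains $N>n/2$ consecutive non-critical points, namely those along $h$. So the cycle through $0$ and $w_0$ has exact period $n$.

Put $\Xi=\Phi-h$. The map $\f_t^N$ is locally injective at $h(t,w)$. So near any zero of $\Xi$, the function $\f_t^n(w)-w$ is a unit times $\Xi$. Since $\f_{t_0}^m(w_0)=0$ is critical, the chain rule gives $\partial_t\Phi(t_0,w_0)=a_k'(t_0)$. Therefore $\partial_t\Xi=(1+o(1))a_k'(t_1)$ on the bidisc of radius $R$ about $(t_0,w_0)$. It follows that $\Per_n$ contains, as an open subset consisting of smooth points, a graph
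\[
 t=\tau(w),\qquad|w-w_0|<R^2 .
\]
On this graph $\lambda=\partial_w\Phi/\partial_wh$.

It remains to show that the component of $\{|\lambda|<2\}$ through $w_0$ stays in $|w-w_0|<R^2/2$. If it does not, then $|\partial_w\Phi(\tau(w),w)|\le C\delta$ along a path from $w_0$ to the circle of radius $R^2/2$. This function is bounded by $e^{CkH}$ on the whole graph. By the Beurling--Milloux estimate, there is an absolute constant $\alpha>0$ such that it is at most
\[
 \delta'=\delta^\alpha e^{CkH}\qquad\text{for }|w-w_0|\le R^2/4 .
\]
Then $\tau'=-\partial_w\Xi/\partial_t\Xi=O(\delta')$ on that disc. Since $\Phi(\tau(w),w)=h(\tau(w),w)$, the image of the disc under $\f_{t_0}^{m+k}$ has diameter at most $\delta^\alpha e^{CkH}$.

On the other hand, $w_0$ has exact period $n>m+k$, so Lemma~\ref{dpu} shows that this diameter is at least $e^{-CHk\ell}$. As $k\ell=o(n)$, we have a contradiction. Finally, $\f$ is an automorphism of $\Per_n$ that preserves $\lambda$, and $\f^m$ carries $(t_0,w_0)$ to $(t_0,0)$.
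\end{proof}

\begin{proof}[Proof of Proposition \ref{good}]
By Lemmas~\ref{many} and~\ref{trans}, the integral of $\chi\,d\sigma$ over the union of the components $U$ of Lemma~\ref{local} is at least $d^n(\int\chi\,d\mu_c-\epsilon_n)$. Each map $a_n:U\to\Delta$ is proper, so $\sigma(U)$ is the number of zeros of $a_n$ in $U$, and all these zeros are good. The function $\chi$ varies by $O(\delta)$ on $U$, and $\sum\sigma(U)=O(Hd^n)$ by \eqref{count}. The proposition follows.
\end{proof}

\section{The components of $\Per_n$}

We return to the algebraic family over $B$. Put $h_{\mathrm{crit}}=\sum_c\hat h(c)$.

\begin{proof}[Proof of Theorem \ref{sing}]
We first bound the total number of zeros of $\lambda-1$. Apply the product formula to the non-zero numbers $\lambda_x-1$, and then to the non-zero numbers $\lambda_x$. With Lemma~\ref{structure}(b), this gives
\[
 \sum_{t\in\Lambda}\sum_{\lambda_x\ne1}\ord_t(\lambda_x-1)
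 \le\sum_{\text{cusps}}\sum_xs_x
 =\sum_{t\in\Lambda}\sum_{\lambda_x\ne0}\ord_t\lambda_x+O(n).
\]
At a point $t\in\Lambda$ the reduction is good, so
\begin{equation}\label{goodred}
\begin{gathered}
 \ord_t\lambda_x=\sum_{j<n}\sum_c(\f^jx|c)_t,\qquad
 \sum_{x\in\Fix_n}(x|z)_t=(\f^nz|z)_t,\\
 \ord_t(\lambda_x-1)=\sum_{y\ne x}(x|y)_t\quad\text{if }\lambda_x\ne1 .
\end{gathered}
\end{equation}
If $\f^n(c)=c$, then the last formula shows that $c$ meets no other point of $\Fix_n$. Otherwise $\sum_{t\in\Lambda}(\f^nc|c)_t\le d^n\hat h(c)+O(1)$. Hence $\lambda-1$ has at most
\begin{equation}\label{upper}
 nd^nh_{\mathrm{crit}}+O(n)
\end{equation}
zeros over $\Lambda$.

Next we count zeros at smooth points. Put $H_n=n/\ell^8-1$, and remove from $\Lambda$ the disc $|t|<e^{-H_n}$ at each cusp. What remains is covered by $O(n)$ discs that carry families of depth at most $n/\ell^8$. Near a cusp we use the discs $t=t_*(1+t'/8)$, $|t'|<4$, with $H=\log|1/t_*|$. Condition (iii) holds on them by Lemma~\ref{tail}(a). Away from the cusps we use finitely many fixed small discs with $H=1$, and take $P(t)$ to be a union of repelling cycles.

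On each disc, a bounded holomorphic change of coordinate moves a given critical point $c$ to $0$. Choose functions $\chi$ as in Proposition~\ref{good} whose sum is at most $1$, and equals $1$ outside the removed discs. Choose $d_0$ in Lemma~\ref{tail}(b) so that $\gamma>1+\eta$. Then the number of good solutions of $\f_t^n(c)=c$ is at least
\begin{equation}\label{lower}
 d^n\bigl(\hat h(c)-O(H_n^{-\gamma})-\epsilon_n\bigr)
 =d^n\bigl(\hat h(c)-O(n^{-1-\eta})\bigr).
\end{equation}

Let $V\subset\Per_n$ be the union of the components of $\{|\lambda|<2\}$ that are relatively compact and consist of smooth points. The map $\lambda:V\to\DD(0,2)$ is proper, so it takes the values $0$ and $1$ equally often. The set $V$ is $\f$-invariant. By \eqref{goodred} and \eqref{lower}, the function $\lambda$ has at least $nd^nh_{\mathrm{crit}}-O(d^nn^{-\eta})$ zeros on $V$. So $\lambda-1$ has at least this many zeros at smooth points. Subtracting from \eqref{upper} proves the theorem.
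\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Divide the components of $\Per_n$ into two sets $Y$ and $Y'$, and put $\theta=\deg Y/(d^n+1)$. Every point of $Y\cap Y'$ is singular on $\Per_n$. The map $\f$ has only finitely many parabolic cycles over $\overline K$, and their multiplicities are bounded. So the pairs with $\lambda_x=\lambda_y=1$ contribute $O(1)$ to $Y\cdot Y'$. By the last formula of \eqref{goodred}, all other pairs together contribute at most $S_n$. Theorems~\ref{conn} and~\ref{sing} now give
\[
 \theta(1-\theta)=O(n^{-\eta}).
\]
For large $n$, no union of components can have $1/3\le\theta\le2/3$. So one component has $\theta>2/3$, and for it $1-\theta=O(n^{-\eta})$. This component has multiplicity one, because the multiple components have bounded total degree.
\end{proof}

The corollaries follow from a simple description of the critical values at a cusp.

\begin{lemma}\label{simple}
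If $\mathfrak h$ is squarefree, then each critical value of $\f$ reduces to a critical value of $\psi$ or to the image of a hole under $\psi$. If $\psi$ is constant, this means that it reduces to the value of $\psi$.
\end{lemma}

\begin{proof}
Let $w$ have any other reduction, and let $W$ be a unit lift of $w$. Then $F\wedge W$ reduces to a form with $d$ distinct roots, so $w$ has $d$ distinct preimages.
\end{proof}

\begin{proof}[Proof of Corollary \ref{alld}]
In case (a), Lemma~\ref{simple} shows that no critical value reduces into $\cB$. The map $\psi$ cannot have finite order, since the image of a hole would then return to that hole.

In case (b), conjugate by the rescaling factor. The reduction becomes $P\cdot(1,0)$, where $P$ is the limiting polynomial. The holes are the $d$ distinct roots of $P$, and $\psi\equiv\infty$. So Lemma~\ref{simple} applies again.

In both cases there is a cusp. By Lemmas~\ref{structure} and~\ref{matrix}, some multiplier has a pole there, so the family is not isotrivial.
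\end{proof}

\begin{proof}[Proof of Corollary \ref{quad}]
The space $\M_2^s$ is a proper geometric quotient. So at each point of $B$, after a finite extension and a conjugation, $\f$ has stable reduction. Suppose that the reduction is not in $\Rat_2$. By \cite[Lemma 6.2 and the proof of Theorem 6.1]{Si}, we may take it to be
\[
 [\,aZ_0Z_1,\ Z_0Z_1+bZ_1^2\,],
\]
with $a\ne0$, and its image in $\PP^2$ is $[0,ab,a^2+b^2]$.

If $b=0$, then the holes $0$ and $\infty$ are simple, and the constant $\psi\equiv a$ is not a hole. If $b\ne0$, then $\infty$ is the only hole and $\psi(z)=az/(z+b)$. By hypothesis $a/b$ is either $1$ or not a root of unity, so $\psi$ has infinite order. It does not fix $\infty$, so the orbit of $\psi(\infty)$ never returns to $\infty$. In both cases Lemma~\ref{simple} shows that $\f$ is hole-avoiding, and Theorem~\ref{main} applies.
\end{proof}

\end{document}
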